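\documentclass[aps,prl,amsfonts,amssymb,amsmath,twocolumn]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\ad}{a^{\dagger}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Exact Bounds on Diatom Condensation and the Higgs Mechanism
in Repulsive Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Bose gas with a repulsive contact interaction, regulated
on a lattice, cannot have a diatom condensate without an atom
condensate. This holds at every temperature, density and coupling, and
in every dimension. It follows from a Lee-Yang theorem for the
generating functional, which bounds the anomalous density by the
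condensate density and the diatom propagator by twice the square of the
atom propagator. When the U(1) symmetry is gauged, we prove that a
Meissner effect requires a massless atom propagator. The composite-field
Goldstone phase predicted by auxiliary-field theory is therefore absent
from the exact phase diagram.
\end{abstract}

\maketitle

Experiments with ultracold bosons span the range from weak to very
strong coupling, and so raise the question of which kinds of order
repulsion alone can produce. Bosons that bind into molecules, or that
have correlated hopping, can condense in pairs while single atoms remain
uncondensed~\cite{NSJ,molecular,Schmidt}. Such a phase resembles a
superconductor: the Goldstone field carries two units of charge, and it
is this field that gives mass to a gauge particle. The same phase in a
purely repulsive gas would change the standard picture of the superfluid
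transition.

Cooper, Chien, Mihaila, Dawson and Timmermans~\cite{Cooper} predicted
this phase using the leading-order auxiliary-field (LOAF)
approximation~\cite{LOAF}. They found a window $T_c<T<T^\star$, called
region~II, with no atom Bose-Einstein condensate (BEC) and a massive
atom propagator, but with a diatom condensate, a composite Goldstone
state and a Meissner effect. The prediction was later supported by a
Josephson relation~\cite{Josephson} and extended to the Bose-Hubbard
model~\cite{LOAFBH}, within the same approximation. Recent proofs of BEC
in the dilute gas~\cite{OpenAI} concern low temperatures and do not test
it. In this paper we decide the question without approximation. We will
show that a diatom condensate forces an atom condensate, whether order
is defined by a linear source [Eq.~\eqref{e:Aphi}], by long-range
correlations [Eq.~\eqref{e:odlro}], or by a source acting on the diatoms
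[Eq.~\eqref{e:main}]. We also bound the superfluid density by the tail
of the atom propagator [Eq.~\eqref{e:rhos}].

Our approach goes back to Newman~\cite{Newman}, who deduced Gaussian
bounds for scalar fields from the Lee-Yang theorem, and to
Dunlop~\cite{Dunlop}, who proved Gaussian inequalities for classical
plane rotators. Lee-Yang theorems for quantum spins, and hence for
hard-core bosons, are due to Asano and to Suzuki and Fisher~\cite{SF}.
They have recently been used to study spectral gaps and
algorithms~\cite{Wong,Wei}, and Wei~\cite{Wei} classified the
semigroups that preserve zero-free polynomials of bounded degree. We use
the polynomial methods of Lieb and Sokal~\cite{LS} and of Borcea and
Br\"and\'en~\cite{BB}. To our knowledge the correlation inequalities
obtained below for the quantum Bose gas, and their consequences for its
phase diagram, are new.

%
% Model and generating functional
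%
A contact interaction requires a cutoff. On a lattice of $V$ sites the
grand canonical Hamiltonian is
\begin{equation}\label{e:H}
   H=-\sum_{x\ne y}t_{xy}\,\ad_x a_y
     +\sum_x\Bigl[\frac{U_x}{2}\,n_x(n_x-1)-\mu_x n_x\Bigr],
\end{equation}
with $t_{xy}=t_{yx}\ge0$, $U_x>0$ and real $\mu_x$. Traps and disorder
are allowed. By the \emph{uniform gas} we mean a periodic cubic lattice
in $d$ dimensions, with unit spacing, even side $L\ge4$, constant $U$
and $\mu$, and nearest-neighbor hopping $t=\hbar^2/(2m)$. This is the
model of Ref.~\cite{Cooper} with a lattice cutoff, and exactly the model
of Ref.~\cite{LOAFBH}. We denote its density by $\rho$.

We write $X=(x,\tau)$, $\int\rd X=\sum_x\int_0^\beta\rd\tau$,
$\Omega=\beta V$ and $a(k)=\int\rd X\,k(X)\,a(X)$, and similarly for
$\ad(j)$, without complex conjugation. The generating functional is
\begin{equation}\label{e:Z}
   Z[j,k]=\Tr\,\mathcal{T}\exp\Bigl[-\!\int_0^\beta\!\rd\tau\,H
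          +\ad(j)+a(k)\Bigr].
\end{equation}
The sources $j$ and $k$ are independent, and each is a finite sum of
step functions and delta functions of $\tau$. Correlation functions are
time ordered, and normal ordered at equal times. We put
$\av{B;B'}=\av{BB'}-\av{B}\av{B'}$. The operators $e^{-\tau H}$, $a_x$
and $\ad_x$ have nonnegative matrix elements in the occupation basis, so
all Taylor coefficients of $Z$ are nonnegative. Particle conservation
gives
\begin{equation}\label{e:U1}
   Z[e^{\theta}j,e^{-\theta}k]=Z[j,k],\qquad\theta\in\mathbb{C}.
\end{equation}

The series for $Z$ converges for all sources. Indeed, the repulsion
gives $\beta H\ge2N-c_0$ in the $N$-particle sector, with $c_0$
independent of $N$. A trace with $n$ creation and $n$ annihilation
operators that starts in this sector visits only sectors between $N-n$
and $N+n$. The full trace is therefore at most
\begin{equation}\label{e:conv}
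   \sum_N(N+1)^V(N+n)^n\,e^{c_0-2(N-n)}\le c_1\,n!\,e^{3n},
\end{equation}
and it enters $Z$ with a factor $1/(n!)^2$. The same estimate holds
uniformly for Trotter approximations, because each hopping term has norm
at most $t_{xy}N$.

%
% Zeros
%
We first locate the zeros of $Z$. Call a polynomial \emph{stable} if it
is identically zero, or if it has no zero when all its variables have
positive real part. By Hurwitz's theorem, stability survives locally
uniform limits and setting a variable to zero. If $p\not\equiv0$ is
stable, factorizing it in one variable $z$ shows that
\begin{equation}\label{e:logder}
   \re\,(\partial_zp/p)\ge0
\end{equation}
in this domain. By the minimum principle the inequality is strict unless
$\partial_zp\equiv0$, so $\partial_zp$ is also stable. It follows that
for $\epsilon>0$ the operators
\begin{equation}\label{e:ops}
   1+\epsilon\,wz,\qquad 1+\epsilon\,w\,\partial_z,\qquad
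   1+\epsilon\,\partial_w\partial_z
\end{equation}
preserve stability~\cite{LS}, where $w$ and $z$ are any two variables,
possibly the same. Each operator multiplies $p$ by $1+\epsilon\xi\xi'$,
where $\xi$ and $\xi'$ vanish or have positive real part, and such a
product $\xi\xi'$ is never negative. For the third operator,
$\xi=\partial_zp/p$ and $\xi'=\partial_w\partial_zp/\partial_zp$.

Now represent the bosons on polynomials by $\ad_x=z_x$ and
$a_x=\partial/\partial z_x$. Take $j=\sum_iu_if_i$ and
$k=\sum_lv_lg_l$ with fixed $f_i,g_l\ge0$, and regard $u_i$ and $v_l$ as
further variables. We break Eq.~\eqref{e:Z} into Trotter factors. For
$s\ge0$, the factors $e^{s\ad_xa_y}$, $e^{sv_la_y}$ and $e^{\pm sn_y}$
replace $z_y$ by $z_y+sz_x$, $z_y+sv_l$ and $e^{\pm s}z_y$,
respectively, and so preserve stability. The interaction does so too,
because
\begin{equation}\label{e:laguerre}
   e^{-sn_x^2}=\lim_{M\to\infty}
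   \bigl[(1+\epsilon n_x)\,e^{-\epsilon n_x}\bigr]^M,
   \quad\epsilon=\sqrt{2s/M},
\end{equation}
and $1+\epsilon n_x$ is the second operator in Eq.~\eqref{e:ops} with
$w=z=z_x$. This classical observation of Laguerre (see Ref.~\cite{PS})
requires the interaction to be repulsive. The remaining factors
$e^{su_i\ad_x}$ we replace by $(1+su_iz_x/M)^M$.

Let $B$ be the ordered product of all these factors. Its trace is
approximated by
\begin{multline}\label{e:trace}
   \prod_x\Bigl(1+\frac{\partial_{w_x}\partial_{z_x}}{M}\Bigr)^{\!M}
   B\,\prod_x\Bigl(1+\frac{w_xz_x}{M}\Bigr)^{\!M}\bigg|_{w=z=0}\\
   =\sum_{\mathbf n}c_{\mathbf n}^2\,
    \langle\mathbf n|B|\mathbf n\rangle ,
\end{multline}
where $\mathbf n$ runs over occupation numbers and
$c_{\mathbf n}=\prod_x\prod_{r=0}^{n_x-1}(1-r/M)$ increases to $1$ with
$M$. The left side is a stable polynomial in $u$ and $v$. As
$M\to\infty$ its coefficients increase to those of the Trotter
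approximation, and these tend to the coefficients of $Z$ as the time
step shrinks. By Eq.~\eqref{e:conv} both limits are locally uniform.
Since $Z[0,0]>0$, we obtain a Lee-Yang theorem: $Z\ne0$ and
$\re\partial_{v_l}\ln Z\ge0$ whenever all $u_i$ and $v_l$ have positive
real part. Using Eq.~\eqref{e:U1} with $\theta=i\pi/2$, this becomes
\begin{equation}\label{e:LY}
\begin{gathered}
   Z\ne0\quad\text{and}\quad\im\,\partial_{v_l}\ln Z\le0\\
   \text{if all }\im u_i<0\text{ and all }\im v_l>0 .
\end{gathered}
\end{equation}
The same statement holds with $u$ and $v$ exchanged.

%
% Inequalities and the phase diagram
%
To turn Eq.~\eqref{e:LY} into correlation inequalities, fix background
sources $j,k\ge0$. We include them among the $f_i$ and $g_l$ and let
their coefficients tend to $1$. By Hurwitz's theorem $Z$ remains free of
zeros in the other variables, and the sign condition extends by
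continuity to every boundary point where $Z\ne0$.

Let $f,g,g'\ge0$. The function $v\mapsto\av{a(g)}_{j,k+vg'}$ is real for
small real $v$, and its imaginary part is nonpositive for $\im v>0$. Its
derivative at $v=0$ is therefore nonpositive. With the same argument for
$\ad$, we find
\begin{equation}\label{e:rayleigh}
   \av{a(g);a(g')}_{j,k}\le0,\qquad
   \av{\ad(g);\ad(g')}_{j,k}\le0 .
\end{equation}
These are counterparts of the Rayleigh inequalities for stable
polynomials~\cite{BBL}. For a constant source $j=k=h$, the field
$\phi=\av{a_x}_h$ and the anomalous density $A=\av{a_x^2}_h$ thus obey
\begin{equation}\label{e:Aphi}
   0\le A\le\phi^2
\end{equation}
for every $h\ge0$ and every volume. (The auxiliary field of
Ref.~\cite{LOAFBH} is $UA$.) Taking $V\to\infty$ and then $h\to0$, we
see that $A\ne0$ with $\phi=0$ is impossible.

Next consider $\psi(u)=\av{a(g)}_{j+uf,k}$. By Eq.~\eqref{e:LY} and
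complex conjugation, $\psi$ is analytic off the negative real axis and
$\im\psi\ge0$ for $\im u>0$. It therefore has the Nevanlinna
representation
\begin{equation*}
   \psi(u)=b_0+b_1u+\int_{s<0}\rd m(s)
   \Bigl[\frac{1}{s-u}-\frac{s}{1+s^2}\Bigr],
\end{equation*}
with $b_1\ge0$ and a positive measure $\rd m$. Hence $\psi$ is
nondecreasing and concave for $u\ge0$. In terms of the connected
propagator $\Gamma(f,g)=\av{\ad(f);a(g)}_{j,k}=\psi'(0)$, this gives
$\Gamma\ge0$ and $\psi(1)\le\psi(0)+\Gamma(f,g)$.
By Eq.~\eqref{e:rayleigh}, $\ln Z$ is concave when either source alone
is increased, so that
\begin{align*}
   \ln Z[j+f,k+g]&\le\ln Z[j+f,k]+\psi(1),\\
   \ln Z[j+f,k]&\le\ln Z[j,k]+\av{\ad(f)}_{j,k}.
\end{align*}
Combining these estimates, we find that $Z$ is bounded by a Gaussian
built from the exact one- and two-point functions:
\begin{equation}\label{e:gauss}
   \ln\frac{Z[j+f,k+g]}{Z[j,k]}
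   \le\av{\ad(f)}_{j,k}+\av{a(g)}_{j,k}+\Gamma(f,g).
\end{equation}

Without sources, $\Gamma$ is the atom propagator
$G(X,Y)=\av{\ad(X)a(Y)}$, and the bound holds order by order. The
polynomials~\eqref{e:trace} that approximate $Z[uf,vg]$ depend only on
$uv$, and by stability their zeros in $uv$ are negative. They are
therefore proportional to $\prod_r(1+\lambda_ruv)$ with $\lambda_r>0$.
The coefficient of $(uv)^n$ in this product is at most
$(\sum_r\lambda_r)^n/n!$. Passing to the limit, as in Newman's
argument~\cite{Newman}, we obtain
\begin{equation}\label{e:wick}
   0\le\av{\ad(f)^n\,a(g)^n}\le n!\;G(f,g)^n .
\end{equation}
The constant is optimal, since the ideal gas gives equality. For $n=2$
the diatom propagator is at most $2G(X,Y)^2$, in space and in imaginary
time. If the atom propagator decays exponentially, the diatom propagator
decays at least twice as fast and has no Goldstone pole.

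In the uniform gas the condensate density is
$\rho_0=V^{-2}\sum_{x,y}\av{\ad_xa_y}$. Since $\av{\ad_xa_y}\le\rho$,
Eq.~\eqref{e:wick} gives, with no assumption about decay,
\begin{equation}\label{e:odlro}
   \frac{1}{V^2}\sum_{x,y}\av{a_x^{\dagger2}\,a_y^2}\le2\rho\,\rho_0 .
\end{equation}

To treat other composite fields we need a bound at distinct points. We
show that in the uniform gas with $j=k=h\ge0$,
\begin{equation}\label{e:per}
   \Bigl\langle\prod_{i=1}^n\ad(X_i)\,a(Y_i)\Bigr\rangle_{\!h}
   \le e^{3n}\per\bigl[\calG_n(X_i,Y_l)\bigr],
\end{equation}
where $\calG_n=\Gamma+\phi^2/n$, and the permanent is the sum over Wick
pairings. We use matrix scaling, in the spirit of
Gurvits~\cite{Gurvits}. Suppose first that all entries are positive. By
Sinkhorn's theorem~\cite{Sinkhorn} there are $\alpha_i,\gamma_l>0$ such
that every row and column of $\alpha_i\calG_n(X_i,Y_l)\gamma_l$ sums to
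one. We rescale them so that $\sum_i\alpha_i=\sum_l\gamma_l=\sigma$, and
put $f=\sum_i\alpha_i\delta_{X_i}$ and $g=\sum_l\gamma_l\delta_{Y_l}$ in
Eq.~\eqref{e:gauss}. Its right side is then
\begin{equation*}
   2\phi\sigma+n-\phi^2\sigma^2/n\le2n .
\end{equation*}
The left side of Eq.~\eqref{e:per}, multiplied by
$\prod_i\alpha_i\gamma_i$, is one of the nonnegative terms in the series
for $Z[h+f,h+g]/Z[h,h]$, so it is at most $e^{2n}$. The permanent of a
doubly stochastic $n\times n$ matrix is at least
$n!/n^n$~\cite{vdW}, so
$(\prod_i\alpha_i\gamma_i)\per\calG_n\ge e^{-n}$. This proves
Eq.~\eqref{e:per}. If some entries vanish, we add $\epsilon>0$ to
$\Gamma$, which only weakens Eq.~\eqref{e:gauss}, and let
$\epsilon\to0$.

Let $O_x$ be the translates of any normal-ordered monomial with nonzero
U(1) charge, and set $h=0$. When $O_x$ and $O_y$ do not overlap, every
pairing in $\av{O_x^\dagger O_y}$ contains a propagator joining the two,
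and each of the other propagators is at most $\rho$. The $O(V)$
overlapping terms are bounded by Eq.~\eqref{e:per} after normal
ordering. Hence
\begin{equation}\label{e:anycharge}
   \frac{1}{V^2}\sum_{x,y}\av{O_x^\dagger O_y}
   \le C_O\Bigl(\rho_0+\frac1V\Bigr),
\end{equation}
where $C_O$ depends only on $O$ and $\rho$. Extended pairs and larger
clusters thus have no long-range order without an atom BEC.

%
% Goldstone theorem and the diatom source
%
The Goldstone theorem allows us to exclude diatom order even when the
symmetry is broken in its favor. Differentiating Eq.~\eqref{e:U1} with
respect to $k(Y)$ and $\theta$ gives the Ward identity
\begin{equation}\label{e:ward}
   \int\rd X\,\bigl[\,\Gamma(X,Y)-\av{a(X);a(Y)}_h\bigr]=\frac{\phi}{h}.
\end{equation}
By Eq.~\eqref{e:rayleigh}, $\int\rd X\,\Gamma(X,Y)\le\phi/h$, and in the
same way $\int\rd Y\,\Gamma(X,Y)\le\phi/h$.

Let $Z_\kappa$ be the partition function of
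$H-\kappa\sum_x(a_x^2+a_x^{\dagger2})$ for the uniform gas, and write
$Z_h=Z[h,h]$ and $Z_0=Z[0,0]$. The source $\kappa$ preserves the
symmetry $a\to-a$, which is the symmetry left unbroken in region~II. The
two order parameters are
\begin{equation*}
   A_\star=\lim_{\kappa\downarrow0}\limsup_{L\to\infty}\av{a_x^2}_\kappa,
   \qquad
   \phi_\star=\lim_{h\downarrow0}\limsup_{L\to\infty}\av{a_x}_h .
\end{equation*}
Let $R$ be an upper bound on $1+\rho$ for all $L$ and all small $h$ and
$\kappa$. It exists because the pressure is convex in $\mu$ and bounded
uniformly in $L$. The Schwarz inequality bounds $\av{\ad(X)a(Y)}_h$ by
the on-site propagator. The latter is convex in the time difference and
has end values $\rho$ and $1+\rho$. Therefore
\begin{equation}\label{e:R}
   0\le\calG_n(X,Y)\le\av{\ad(X)a(Y)}_h\le1+\rho\le R .
\end{equation}

Expanding in $\kappa$ gives $Z_\kappa=\sum_{n\ge0}I_n$, with
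\begin{equation*}
   I_n=\frac{\kappa^{2n}}{(n!)^2}\int\rd^nX\,\rd^nY\;
   Z_0\Bigl\langle\prod_{i=1}^n\ad(X_i)^2a(Y_i)^2\Bigr\rangle_{\!0}.
\end{equation*}
The coefficients of $Z$ are nonnegative, so
$Z_0\av{\cdots}_0\le Z_h\av{\cdots}_h$ for any $h>0$. For $n\ge1$,
Eq.~\eqref{e:per} then gives
$I_n\le Z_h(e^3\kappa)^{2n}W_n[\calG_{2n}]$. Here $W_n[\calG]$ is
$(n!)^{-2}$ times the integral of the permanent in which every point
occurs twice. For a fixed kernel $\calG$ the pairings form closed rings,
and the linked-cluster theorem gives
\begin{equation}\label{e:rings}
   \sum_{r\ge0}s^{2r}W_r[\calG]
   =\exp\sum_{l\ge1}\frac{(2s)^{2l}}{2l}\Tr\,(\calG\calG^{\top})^l .
\end{equation}
The integral of $\calG=\calG_{2n}$ over either argument is at most
$b=\phi/h+\phi^2\Omega/(2n)$. With Eq.~\eqref{e:R} this implies
$\Tr(\calG\calG^\top)^l\le\Omega R\,b^{2l-1}$. For $4sb\le1$ the
exponent in Eq.~\eqref{e:rings} is then at most $3s^2\Omega Rb$. We
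choose $s^{-2}=16b^2+3\Omega Rb/n$, which makes the exponent at most
$n$. Keeping only the term $r=n$ on the left, we obtain
\begin{equation}\label{e:In}
   I_n\le Z_h\bigl[\,e^7\kappa^2\,(16b^2+3\Omega Rb/n)\bigr]^n .
\end{equation}

We now set $h=\kappa\sqrt R$, $\eta=\phi/\sqrt R$ and
$\nu=h\Omega\phi/n$, so that $\kappa b=\eta(1+\nu/2)$. Suppose that
$\eta\le\eta_0=e^{-7/2}/8$. With $c=7e^7$, the bracket in
Eq.~\eqref{e:In} is at most
\begin{equation*}
   \tfrac14(1+\nu/2)^2+3e^7\nu\,(1+\nu/2)
   \le\tfrac14(1+c\nu)^2\le\tfrac14e^{2c\nu}.
\end{equation*}
Summing over $n$ gives $Z_\kappa\le\frac43Z_h\,e^{2ch\Omega\phi}$. The
logarithm of each partition function is convex and even in its source,
so $\ln(Z_h/Z_0)\le2h\Omega\phi$ and
$\ln(Z_\kappa/Z_0)\ge\kappa\Omega\av{a_x^2}_{\kappa/2}$. Hence
\begin{equation*}
   \av{a_x^2}_{\kappa/2}\le(2c+2)\sqrt R\,\av{a_x}_{h=\kappa\sqrt R}
   +\frac{\ln(4/3)}{\kappa\Omega}.
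\end{equation*}
If $\phi_\star<\eta_0\sqrt R$, the condition on $\eta$ holds for small
$\kappa$ and large $L$, and we may take the limits. Otherwise we use the
Schwarz inequality, $A_\star\le R\le\sqrt R\,\phi_\star/\eta_0$. In both
cases
\begin{equation}\label{e:main}
   A_\star\le C\sqrt R\;\phi_\star ,
\end{equation}
where $C=2c+2$ is a pure number that we have not optimized. Since this
holds at every $T$ and $\mu$, the onset temperatures of the two
condensates satisfy $T^\star\le T_c$. Moreover, when $A_\star>0$ the
right side of Eq.~\eqref{e:ward} diverges as $h\to0$. A diatom
condensate therefore always comes with a Goldstone singularity in the
atom propagator.

%
% Superfluidity and the Higgs mechanism
%
We turn to superfluidity and the Higgs effect, for which we need a
two-sided bound on the four-point function without sources. Let
$G_{il}=G(X_i,Y_l)$ and $G_4=\av{\ad(X_1)\ad(X_2)a(Y_1)a(Y_2)}$. We
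place point sources of strengths $u_1,u_2,v_1,v_2$ at these points.
Applying $1+u'\partial_u$ from Eq.~\eqref{e:ops} and setting $u=0$ keeps
the terms of degree at most one in $u$, and preserves stability. Doing
this for all four variables shows that
\begin{equation*}
   p=1+\sum_{i,l=1}^2G_{il}\,u_iv_l+G_4\,u_1u_2v_1v_2
\end{equation*}
is stable. It is also U(1) invariant, so it obeys Eq.~\eqref{e:LY}. For
real $u_2$ and $v_2$ with product $s$, the sign condition requires
$\partial_{u_1}\partial_{v_1}\ln p\ge0$ at $u_1=v_1=0$, provided $p\ne0$
there. By continuity,
\begin{equation*}
   (1+G_{22}s)(G_{11}+G_4s)\ge G_{12}G_{21}\,s
   \quad\text{for all real }s .
\end{equation*}
As in Ref.~\cite{BGD}, we use the fact that this quadratic has a
nonpositive discriminant. With $P=G_{11}G_{22}$ and $Q=G_{12}G_{21}$ the
condition is $(G_4+P-Q)^2\le4PG_4$, or equivalently
\begin{equation}\label{e:four}
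   |\,G_4-P-Q\,|\le2\sqrt{PQ}.
\end{equation}

We gauge the uniform gas by attaching a static phase $\theta_e$ to the
hopping on each bond $e$. The current response is
$K_{ee'}=\partial^2F/\partial\theta_e\partial\theta_{e'}$ at
$\theta=0$, where $F=-T\ln Z$. For $e\ne e'$ it is a sum of four terms
$\pm t^2\int_0^\beta\rd\tau\,(G_4-P)$, one for each choice of the two
hopping directions. In these terms $X_1,Y_1$ are the ends of $e$ at time
$\tau$, and $X_2,Y_2$ are the ends of $e'$ at time $0$. Since
$\sqrt P\le\rho$ and $\sqrt Q\le1+\rho$, Eq.~\eqref{e:four} gives
\begin{equation*}
   |G_4-P|\le(1+3\rho)\sqrt Q\le\tfrac12(1+3\rho)(G_{12}+G_{21}).
\end{equation*}
In terms of the static atom propagator
$S(x)=\int_0^\beta\rd\tau\,\av{\ad(x,\tau)\,a(0,0)}=S(-x)$, we obtain
\begin{equation}\label{e:K}
   |K_{ee'}|\le(1+3\rho)\,t^2\sum_{x\in e}\sum_{y\in e'}S(x-y),
   \qquad e\ne e' .
\end{equation}

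The superfluid density is defined by the cost
$\Delta F=V\rho_s\,t\,(\Theta/L)^2$ of a small twist $\Theta$ along the
first axis~\cite{FBJ}. By gauge invariance the twist can be divided
arbitrarily between two planes of bonds a distance $L/2$ apart. Thus
$\partial_\Theta^2F$ is the sum of $K_{ee'}$ with $e$ in one plane and
$e'$ in the other. Writing $\bar S(r)=\sum_{x:\,x_1=r}S(x)$, we find
from Eq.~\eqref{e:K} that
\begin{equation}\label{e:rhos}
   |\rho_s|\le(1+3\rho)\,t\,L\,
   \bigl[\,\bar S(L/2)+\bar S(L/2-1)\bigr].
\end{equation}
So $\rho_s\to0$ whenever $S(x)=o(|x|^{-d})$ uniformly in $L$. By
contrast, the familiar bound on $\rho_s$ by the kinetic
energy~\cite{PTR} stays positive in the normal phase.

For the Meissner effect we first let $L\to\infty$, along a subsequence
on which $S$ and $K$ converge pointwise. Suppose that
$\sum_xS(x)<\infty$ in this limit. By Eq.~\eqref{e:K}, $K$ is absolutely
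summable, so its Fourier transform $\tilde K_{il}(\mathbf q)$ is
continuous. Gauge invariance is a local identity, which survives the
limit and reads $\sum_i(1-e^{iq_i})\tilde K_{il}(\mathbf q)=0$. Letting
$\mathbf q\to0$ along axis $i$ gives $\tilde K_{il}(0)=0$. The squared
mass $M_W^2$ of the gauge particle is proportional to the transverse
part of $\tilde K$ at $\mathbf q\to0$, and so it vanishes. We conclude
that
\begin{equation}\label{e:higgs}
   M_W\ne0\quad\Longrightarrow\quad\sum_xS(x)=\infty .
\end{equation}
In region~II of LOAF the function $S$ decays exponentially while
$\rho_s$ and $M_W$ are nonzero. Equations~\eqref{e:rhos}
and~\eqref{e:higgs} show that the exact theory cannot combine these
properties.

We note that the constants in Eqs.~\eqref{e:rayleigh}--\eqref{e:wick}
and~\eqref{e:four} depend on neither the lattice nor the couplings.
These inequalities therefore hold in traps, and in any zero-temperature,
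hard-core or continuum limit in which the correlation functions
converge. The proof does not cover attractive or general finite-range
interactions, or frustrated or correlated hopping, so it is consistent
with the paired phases of Refs.~\cite{NSJ,molecular,Schmidt}. Also,
Eq.~\eqref{e:higgs} asserts a massless atom propagator, which is weaker
than $\rho_0>0$. In two dimensions one expects superfluidity without a
condensate. In three dimensions we have not excluded a superfluid with
slowly decaying atom correlations and no condensate of any charge.

To summarize, we proved a Lee-Yang theorem for the lattice Bose gas with
contact repulsion, and used it to bound the correlations of composite
fields by those of the atoms. The anomalous density never exceeds the
squared atom field, and the diatom propagator never exceeds twice the
square of the atom propagator. A diatom condensate requires an atom
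condensate, even when the source acts on the diatoms alone. The
Anderson-Higgs mechanism can operate only where the atom propagator is
massless. Region~II is thus an artifact of the leading-order
approximation, at weak and at strong coupling.

\end{document}
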